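\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{{\cal F}}
\newcommand{\B}{{\cal B}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Backward Doubly Stochastic Differential Equations with Singular
Coefficients and the Sharp Wong--Zakai Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that scalar backward doubly stochastic differential equations are
well posed when the noise coefficient is non-degenerate and H\"older
continuous of order greater than $1/2$, and the drift is a distribution of
order greater than $-1/2$. Their Wong--Zakai approximations converge for all
such noise coefficients, and can diverge for one that is H\"older continuous
of every order below $1/2$.
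\end{abstract}

\section{Framework and Introduction}

Let $W$ be an $\R^d$-valued Brownian motion on $[0,1]$ and $B$ an independent
$\R^m$-valued Brownian motion on $[0,2]$, defined on the product of their path
spaces. Write $\F^W_t$ and $\F^B_{s,t}$ for the completed $\sigma$-fields
generated by $W$ on $[0,t]$ and by the increments of $B$ on $[s,t]$. A process
is called adapted if it is jointly measurable and its value at time $t$ is
measurable with respect to
$$\F_t=\F^W_t\vee\F^B_{t,2}.$$
For a tempered distribution $\varphi$ on $\R$, let
$\varphi=\sum_{j\geq0}\varphi_j$ be its Littlewood--Paley decomposition. For
$j\geq1$ the spectrum of $\varphi_j$ lies in
${\cal A}_j=\{2^{j-1}\leq|\cdot|\leq2^{j+1}\}$. Set
$S_k\varphi=\sum_{j\leq k}\varphi_j$ and
$\|\varphi\|_{C^s}=\sup_j2^{js}\|\varphi_j\|_\infty$. For $0<s<1$, $C^s$ is
the usual H\"older space, and $C^{s-1}$ contains $L^\infty$ and the
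derivatives of all functions in $C^s$. Fix $\alpha\in(\frac12,1)$ and assume:

\medskip
{\bf (H.1)} $f:\R\times\R^d\to\R$ is bounded and uniformly continuous.

{\bf (H.2)} $g=(g^1,\dots,g^m)\in C^\alpha$, and $g^1\geq c_0$ for a constant
$c_0>0$.

{\bf (H.3)} $b\in C^{\alpha-1}$.
\medskip

\noindent For $h=2^{-n}$, let $B^n$ be a piecewise linear path with slopes
\begin{equation}\label{slope}
\dot B^n_t=h^{-1}(B_{(k+2)h}-B_{(k+1)h}),\qquad kh<t<(k+1)h.
\end{equation}
This is the interpolation used in \cite{HMZ}. Given a real
$\xi\in L^2(\F^W_1)$, consider the backward doubly stochastic differential
equation (BDSDE)
\begin{equation}\label{bdsde}
Y_t=\xi+\int_t^1f(Y_s,Z_s)ds+\int_t^1b(Y_s)ds+\int_t^1g(Y_s)\cdot dB_s
-\int_t^1Z_s\,dW_s,
\end{equation}
where $dB$ is the backward It\^o integral, and the Wong--Zakai equations
\begin{equation}\label{wz}
Y^n_t=\xi+\int_t^1f(Y^n_s,Z^n_s)ds+\int_t^1g(Y^n_s)\cdot\dot B^n_s\,ds
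-\int_t^1Z^n_s\,dW_s.
\end{equation}
Solutions are adapted pairs with a continuous first component and a second
component in $L^2(dt\times dP)$. In (\ref{bdsde}) we require that
$I_t=\int_t^1b(Y_s)ds$ be the limit in probability of $\int_t^1S_kb(Y_s)ds$
for each $t$, and that for some constant $C$
\begin{equation}\label{class}
E\big[|I_s-I_t|^2\,\big|\,\F^W_1\vee\F^B_{t,2}\big]\leq C(t-s)^{3/2},
\qquad s<t.
\end{equation}
If $b$ is a bounded measurable function, this is equivalent to the usual
definition (see the remarks after Proposition \ref{apriori}). In (\ref{wz}) we
require that $(Y^n_t,Z^n_t)$ depend on $B$ only through the slopes on
$(t,1)$. Such a solution exists: take the minimal solution of \cite{LS} on
each step. We do not need it to be unique.

\medskip
Pardoux and Peng \cite{PP} introduced BDSDEs, solved them for Lipschitz
coefficients, and used them to represent parabolic stochastic PDEs. Hu,
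Matoussi and Zhang \cite{HMZ} proved that (\ref{wz}) converges to
(\ref{bdsde}) with $b=\frac12gg'$ when $m=1$, $f$ is Lipschitz and
$g\in C^1_b$. Their proof also uses that $g'$ is Lipschitz. The pathwise
theories \cite{BM,DF,FSZZ} ask for more derivatives. Outside the Lipschitz
class, existence is known for continuous $f$ (\cite{SGL}; see also
\cite{GHW}), and Xiong \cite{X} proved uniqueness for H\"older noise
coefficients in the absence of a singular drift.

If $\xi$ is deterministic, then (\ref{bdsde}) is a stochastic differential
equation, and noise is known to restore uniqueness. This is due to Zvonkin
\cite{Z} for bounded drifts and to Bass and Chen \cite{BC} for distributions.
For stochastic PDEs there are such results with space-time white noise
\cite{GP,ABLM}, and with sufficiently irregular perturbations that are
constant in space \cite{CH}. In (\ref{bdsde}), one finite-dimensional Brownian
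motion is shared by all paths of $W$. Girsanov's theorem therefore cannot
remove the drift, and Zvonkin's transformation creates a term quadratic in $Z$
with a singular coefficient. We know of no earlier uniqueness theorem for
(\ref{bdsde}) with bounded measurable $b$, even for $g=1$.

Our purpose is to solve (\ref{bdsde}) with singular coefficients and to find
the regularity of $g$ that the Wong--Zakai theorem needs. Theorem \ref{main}
shows that (\ref{bdsde}) has a unique solution under (H.1)--(H.3), and that
(\ref{wz}) converges to it when $b=\frac14(|g|^2)'$. Theorem \ref{sharp} shows
that the exponent $\frac12$ cannot be lowered. This threshold comes from the
interaction of the two Brownian motions. Indeed, for $m=1$, $f=0$ and constant
$\xi$, the equation without $W$ is solved by a flow evaluated at an increment
of $B^n$, and converges for every bounded continuous $g\geq c_0$.

The difficulty is that $Y$ is not a Markov process and $Z$ is merely square
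integrable. As in \cite{HMZ}, we rely on the independence of $W$ and $B$. We
estimate each frequency of the drift conditionally on the whole path of $W$,
using the one-step approximation of Debussche and Fournier \cite{DeF} and an
orthogonality argument in the spirit of stochastic sewing \cite{Le}. We then
make the solution of a smooth equation track the singular one by a feedback,
as in the generalized couplings of \cite{KS,BuM}. Our feedback depends on $W$,
so no change of the law of $B$ removes it. However, it can be taken uniformly
small, and the comparison theorem then traps the controlled solution between
two Cameron--Martin shifts of the uncontrolled one. Comparison and shifts of
the noise were combined for a different problem in \cite{SY}.

\medskip
For $\xi=u_0(x+W_1)$ and smooth data, $Y_0$ is the value $u(1,x)$ of the
solution of
$$du=\big(\tfrac12\Delta u+f(u,\nabla u)+b(u)\big)dt+g(u)\cdot d\beta_t,
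\qquad u(0)=u_0,$$
with $\beta_t=B_1-B_{1-t}$ \cite{PP}. Under (H.1)--(H.3), Theorem \ref{main}
thus gives a limit for the regularizations of this equation which does not
depend on the regularization. We leave open the case $\alpha=\frac12$, and the
value of the threshold when $\xi$ is a smooth function of $W_1$.

\section{Main results}

Put
$$\kappa=\tfrac14(\alpha-\tfrac12),\qquad \tau_j=2^{-2j(1-\kappa)}.$$
Let $L$ bound $\|f\|_\infty$, $\|g\|_{C^\alpha}$, $\|b\|_{C^{\alpha-1}}$,
$1/c_0$ and $\|\xi\|_2$. Unless stated otherwise, constants $C$ depend only on
$L$, $\alpha$ and $m$.

We reverse time. Set $\beta_r=B_1-B_{1-r}$ for $|r|\leq1$, $X_r=Y_{1-r}$, and
$v_r=\dot B^n_{1-r}$. We keep the letter $Z$ for the reversed integrand. Thus
$v_r=(\beta_{kh}-\beta_{(k-1)h})/h$ on $(kh,(k+1)h)$. Define
$$\B_r=\F^W_1\vee\F^B_{1-r,2},\qquad E_r=E[\,\cdot\,|\B_r],\qquad
P_r=E[\,\cdot\,|\F^W_{1-r}\vee\F^B_{0,2}].$$
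Then $\beta$ is a Brownian motion in the filtration $(\B_r)$, and backward
integrals become It\^o integrals. The operator $P_r$ acts only on $W$. It
commutes with $E_s$ and with integration against $\beta$, and $P_rP_s=P_r$ for
$s\leq r$.

Each of our equations says that $X_t$ equals $\xi+K_t$ minus an integral
against $W$ over $[1-t,1]$, for a $(\B_t)$-adapted process $K$ with $K_0=0$.
We call $K$ the {\it forcing} of $X$. It follows that
\begin{equation}\label{mild}
X_t=P_t(X_s+K_t-K_s)\quad(s\leq t),\qquad
E\int_0^1|Z_r|^2dr\leq E(\xi+K_1)^2.
\end{equation}
Three kinds of forcing occur. In the first two, $F$ is adapted and
$|F|\leq2L$.
\begin{itemize}
\item[(a)] $K_t=\int_0^t(F_r+b(X_r))dr+\int_0^tg(X_r)\cdot d\beta_r$, where
$b$ has compact spectrum.
\item[(b)] $K_t=\int_0^t(F_r+g(X_r)\cdot v_r)dr$, the forcing of a solution
of (\ref{wz}).
\item[(c)] $K_t=A_t+\int_0^tg(X_r)\cdot d\beta_r$, where
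$E_s|A_t-A_s|^2\leq C_A(t-s)^{3/2}$. Here constants may also depend on $C_A$.
\end{itemize}
In case (b), let $J$ be the first index with $\tau_J<8h$. In cases (a) and (c)
put $h=0$ and $J=\infty$.

We record two elementary facts. First, fix an even Schwartz function $q$ whose
Fourier transform equals $1$ on $\{\frac12\leq|\cdot|\leq2\}$ and vanishes
near $0$. Let $q_\lambda(y)=\lambda q(\lambda y)$, and let $\gamma_\sigma$ be
the centered Gaussian density of variance $\sigma^2$. Since $q$ is a $p$-th
derivative of a Schwartz function for every $p$,
\begin{equation}\label{kernel}
\|q_\lambda*\gamma_\sigma\|_{L^1}\leq C_p(\lambda\sigma)^{-p}.
\end{equation}
If $\varphi$ has spectrum in ${\cal A}_j$, then $\varphi=q_{2^j}*\varphi$.
Hence $\|\varphi'\|_\infty\leq C2^j\|\varphi\|_\infty$ and
$\|\varphi*\gamma_\sigma\|_\infty\leq C_p(2^j\sigma)^{-p}\|\varphi\|_\infty$.

Second, let $D$ be $(\B_u)$-adapted, $s<t$ and $\ell>0$. Put
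$D'_u=E_{u-\ell}D_u$ if $u\geq s+\ell$, and $D'_u=0$ otherwise. The variables
$D_u-D'_u$ at times more than $\ell$ apart are orthogonal, so
\begin{equation}\label{band}
E\Big|\int_s^t(D_u-D'_u)du\Big|^2\leq2\min(\ell,t-s)\int_s^tED_u^2\,du.
\end{equation}
The same holds with $E_{s'}$ in place of $E$, for any $s'\leq s$.

We begin with the a priori estimate.

\begin{proposition}\label{apriori}
In each of the three cases, with $n$ large in case (b),
\begin{equation}\label{R1}
\|K_t-K_s\|_2\leq C(t-s)^{1/2},
\end{equation}
\begin{equation}\label{R2}
|E_{r-\tau_j}\varphi(X_r)|\leq C2^{-j(\frac12-2\kappa)}\|\varphi\|_\infty
\end{equation}
for $1\leq j<J$, $\tau_j\leq r\leq1$, and every bounded $\varphi$ with
spectrum in ${\cal A}_j$. The function $\varphi$ may depend on a
$\B_{r-\tau_j}$-measurable parameter. In case (a), moreover,
$E_s|\int_s^tb(X_r)dr|^2\leq C(t-s)^{3/2}$.
\end{proposition}

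\noindent{\bf Proof}.
Call the multiples of $h$ grid points. If $h=0$, every point is a grid point.
Let $r^-$ be the largest grid point not exceeding $r$. Write
$d\beta^h_r=v_rdr$ if $h>0$, and $d\beta^h_r=d\beta_r$ if $h=0$. Put
$$\hat X_r=P_rX_{r^-},\qquad N_t=\int_0^tg(\hat X_r)\cdot d\beta^h_r,
\qquad A=K-N.$$
If $s$ is a grid point, $X_s$ is $\B_{s-h}$-measurable and the slopes after
$s$ are independent of $\B_{s-h}$. Set $\|U\|_{2,s}=(E_{s-h}U^2)^{1/2}$. By
Minkowski's inequality, a deterministic bound on $\|U\|_{2,s}$ also holds for
$\|P_rU\|_{2,s}$.

Let $\ell_0\in(0,1]$, to be chosen below, and let $M$ be the least constant
such that
$$\|A_t-A_s\|_{2,s}\leq M(t-s)^{3/4}$$
for all grid points $s$ and all $t\in(s,s+\ell_0]$. In each case $M$ is
finite. We must bound it uniformly.

\medskip\noindent{\it Step 1: Gaussian approximation.}
Let $s$ be a grid point and $s\leq r\leq s+\ell_0$. If $H_u$ is
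$\B_{u^--h}$-measurable, then
$\|\int_s^rH_u\cdot d\beta^h_u\|_{2,s}^2\leq\int_s^r\|H_u\|_{2,s}^2du$. So
(\ref{mild}) gives
\begin{equation}\label{incr}
\|X_r-P_rX_s\|_{2,s}+\|\hat X_r-P_rX_s\|_{2,s}\leq C(1+M)(r-s)^{1/2}.
\end{equation}
Given $\B_{s-h}$, the variable $\Gamma_r=\int_s^rP_rg(P_uX_s)\cdot d\beta^h_u$
is centered Gaussian with variance at least $c_0^2(r^--s)$. We have
$X_r=P_rX_s+\Gamma_r+e_r$, where
$$e_r=P_r\Big(A_r-A_s+\int_s^r(g(\hat X_u)-g(P_uX_s))\cdot d\beta^h_u\Big).$$
By (\ref{incr}) and $\alpha>\frac12$,
\begin{equation}\label{euler}
\|e_r\|_{2,s}\leq C(1+M)(r-s)^{3/4}.
\end{equation}
Now let $1\leq j<J$, $\mu=2^j$ and $\tau_j\leq\min(r,\ell_0)$. Choose a grid
point $s\in[r-\tau_j+h,r-\tau_j+2h]$. Then
$\B_{r-\tau_j}\subset\B_{s-h}$ and $\tau_j/2\leq r^--s\leq r-s\leq\tau_j$.
Since $\mu\tau_j^{1/2}=\mu^\kappa$, (\ref{kernel}) with $p$ large and
(\ref{euler}) yield
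\begin{equation}\label{avgM}
|E_{s-h}\varphi(X_r)|\leq C\big(\mu^{-\kappa p}+(1+M)\mu\tau_j^{3/4}\big)
\|\varphi\|_\infty\leq C(1+M)\mu^{-\frac12+2\kappa}\|\varphi\|_\infty.
\end{equation}
With $\ell_0=1$, this settles case (c).

\medskip\noindent{\it Step 2: splitting the drift.}
In case (a) put $D^j_r=b_j(X_r)$ and $D^*=0$. In case (b) put
$$D^j_r=(g_j(X_r)-g_j(\hat X_r))\cdot v_r,\qquad D^*=\sum_{j\geq J}D^j.$$
Then $A_t=\int_0^t(F+\sum_{j<J}D^j+D^*)dr$. In case (b) we have
$|X_r-\hat X_r|\leq Ch(1+|v_r|)$ and $2^{-J}\leq Ch^{1/2+\kappa/2}$. Hence,
for grid points $s<r$,
\begin{equation}\label{size}
\|D^j_r\|_{2,s}\leq C2^{j(1-\alpha)},\qquad
\|D^*_r\|_{2,s}\leq Ch^{(\alpha-1)/2}.
\end{equation}
We claim that
\begin{align}
|E_{r-\tau_j}D^j_r|&\leq C(1+M)2^{-2\kappa j},
&&1\leq j<J,\quad\tau_j\leq\min(r,\ell_0),\label{mean1}\\
|E_{r-3h}D^*_r|&\leq Ch^{4\kappa},&&r\geq3h.\label{mean2}
\end{align}
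In case (a) this follows from (\ref{avgM}). The next two steps treat case (b).

\medskip\noindent{\it Step 3: proof of (\ref{mean1}).}
Take $s$ and $\mu$ as in (\ref{avgM}), and put
$$x=P_rX_s+P_r\Gamma_{r^-},\qquad y=v_r\cdot\int_{r^-}^rP_rg(P_uX_s)du.$$
Then $|y|\leq Ch|v_r|$, $\hat X_r-x=P_re_{r^-}$, and
$$X_r-\hat X_r-y=P_r\int_{r^-}^r\big(F_u+(g(X_u)-g(P_uX_s))\cdot v_r\big)du.$$
The difference between $D^j_r$ and $(g_j(x+y)-g_j(x))\cdot v_r$ is at most
$$C|v_r|\big(\mu^{2-\alpha}|y||P_re_{r^-}|
+\mu^{1-\alpha}|X_r-\hat X_r-y|\big).$$
The variable $h|v_r|^2$ is bounded in $\|\cdot\|_{2,s}$. By (\ref{incr}),
(\ref{euler}) and the Cauchy--Schwarz inequality, the $E_{s-h}$-expectation of
the last display is at most
$$C(1+M)\big(\mu^{2-\alpha}\tau_j^{3/4}+\mu^{1-\alpha}\tau_j^{\alpha/2}
+\mu^{1-\alpha}h^{1/2}\big)\leq C(1+M)\mu^{-2\kappa}.$$
Given $\B_{s-h}$ and $v_r$, the variable $y$ is fixed and $x$ is Gaussian with
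variance at least $c_0^2\tau_j/2$. So (\ref{kernel}) gives
$|E_{s-h}[(g_j(x+y)-g_j(x))\cdot v_r]|\leq C_p\mu^{1-\alpha-\kappa p}$. This
proves (\ref{mean1}).

\medskip\noindent{\it Step 4: proof of (\ref{mean2}).}
For frequencies much larger than $h^{-1/2}$, the error (\ref{euler}) is too
large. Instead we shift the preceding slope. Let $s=r^--h$, let $v'$ be the
slope on $(s,r^-)$, and let $x$ be the first component of $hv'$. For
$u\in[s,r]$ write $X_u=X_u(x)$, keeping all other slope variables fixed. Put
$V=h(|v'|+|v_r|)$. For almost every $(x,y)$, (\ref{mild}) shows that
$X_u(x+y)-X_u(x)$ equals
$$P_u\int_s^u\Big[\big(g(X_{u'}(x+y))-g(X_{u'}(x))\big)\cdot v_{u'}
+\frac yh\,g^1(X_{u'}(x+y))1_{\{u'<r^-\}}\Big]du'+O(h).$$
Let $\Theta$ be the essential supremum of $|X_u(x+y)-X_u(x)|$ over $u$ and
$W$. It is finite, and $\Theta\leq C(\Theta^\alpha V+|y|+h)$. Thus
$\Theta\leq\Theta_0:=C(h+|y|+V^{1/(1-\alpha)})$. Also
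$|X_u(x+y)-P_uX_s|\leq C(h+V+|y|)$. Therefore
\begin{equation}\label{shift}
|X_r(x+y)-X_r(x)-\sigma y|\leq
\eta(x,y):=C\big(h+\Theta_0^\alpha V+|y|(h+V+|y|)^\alpha\big),
\end{equation}
where $\sigma=h^{-1}\int_s^{r^-}P_rg^1(P_uX_s)du\in[c_0,C]$ does not depend on
$x$ or $y$.

Let $j\geq J$, $\mu=2^j$ and $\varphi=g_j\cdot v_r$. Now fix $W$ as well. We
have
$$\int\varphi(X_r(x))\gamma_{\sqrt h}(x)dx
=\iint q_{\mu\sigma}(y)\varphi(X_r(x)-\sigma y)\gamma_{\sqrt h}(x)\,dx\,dy.$$
If we replace $X_r(x)-\sigma y$ by $X_r(x-y)$, a change of variables and
(\ref{kernel}) bound the right side by
$C_p(\mu\sqrt h)^{-p}\|\varphi\|_\infty$. By (\ref{shift}), the replacement
costs at most $C\mu^{1-\alpha}|v_r|$ times the integral of $\eta$ against
$|q_{\mu\sigma}(y)|\gamma_{\sqrt h}(x)\,dx\,dy$.

We next integrate in $v_r$ and the other components of $v'$. In all moments,
$|y|$ is of order $\mu^{-1}\leq C\sqrt h$, $V$ is of order $\sqrt h$, and
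$|v_r|$ is of order $h^{-1/2}$. Since $1/(2-2\alpha)\geq1$, the mean of
$|v_r|\eta$ is at most
$$C\big(h^{1/2}+(h+\mu^{-1})^\alpha+\mu^{-1}h^{(\alpha-1)/2}\big)
\leq C(h^{1/2}+\mu^{-\alpha}).$$
Finally, $E_{s-h}[g_j(\hat X_r)\cdot v_r]=0$. Hence
$$|E_{s-h}D^j_r|\leq C_p\mu^{-\alpha}h^{-1/2}(\mu\sqrt h)^{-p}
+C\mu^{1-\alpha}h^{1/2}+C\mu^{1-2\alpha}.$$
We use this bound for $2^J\leq\mu\leq1/h$, where
$\mu\sqrt h\geq C^{-1}h^{-\kappa/2}$. For $\mu>1/h$ we use the trivial bound
$C\mu^{-\alpha}h^{-1/2}$. With $p$ large, the sum over $j\geq J$ is at most
$Ch^{\alpha-1/2}=Ch^{4\kappa}$. Since $r-3h\leq s-h$, (\ref{mean2}) follows.

\medskip\noindent{\it Step 5: the bound on $M$.}
Let $s$ be a grid point and $t-s\leq\ell_0$. Apply (\ref{band}) to $D^j$ with
$\ell=\tau_j$, and to $D^*$ with $\ell=3h$. The estimate (\ref{mean1}) is then
needed only when $\tau_j\leq t-s\leq\ell_0$. We have
$\min(\ell,t-s)\leq\ell^{1/2}(t-s)^{1/2}$ and
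$2^{j(1-\alpha)}\tau_j^{1/4}\leq2^{-2\kappa j}$. So
(\ref{size})--(\ref{mean2}) give
\begin{equation}\label{blocks}
\begin{split}
\Big\|\int_s^tD^j_rdr\Big\|_{2,s}
&\leq C2^{-2\kappa j}\big((t-s)^{3/4}+(1+M)(t-s)\big),\quad j<J,\\
\Big\|\int_s^tD^*_rdr\Big\|_{2,s}&\leq Ch^{2\kappa}(t-s)^{3/4}.
\end{split}
\end{equation}
The case $j=0$ is immediate from (\ref{size}). Summing, we get
$M\leq C+C(1+M)\ell_0^{1/4}$. Fix $\ell_0$ so small that this forces
$M\leq C$, and take $h\leq\ell_0/2$. By subdivision, the bounds on $A$ and
(\ref{blocks}) extend to all $t>s$.

This gives the last assertion and (\ref{R1}). For parts of a single step, use
$|K_t-K_s|\leq C(t-s)(1+|v_t|)$. Finally (\ref{R2}) is (\ref{avgM}) if
$\tau_j\leq\ell_0$, and is trivial for the finitely many other $j$.
\hfill$\Box$

\medskip
We say that $X$ is {\it regular below $J$} if it satisfies (\ref{R1}) and
(\ref{R2}). For such a process, (\ref{band}) gives, as in Step 5,
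\begin{equation}\label{occ}
\Big\|\int_s^t\varphi_j(X_r)dr\Big\|_2
\leq C2^{-2\kappa j}\|\varphi\|_{C^{\alpha-1}}(t-s)^{3/4},\qquad j<J.
\end{equation}
If $J=\infty$, then (\ref{R2}) shows that the Littlewood--Paley blocks of the
law of $X_r$, $r>0$, are summable in $L^1$. So this law has a density. For
bounded measurable $b$ we have $S_kb\to b$ boundedly and almost everywhere,
and (\ref{class}) holds for the ordinary integral. Our definition of a
solution therefore agrees with the usual one in that case.

The next result identifies the Stratonovich correction.

\begin{proposition}\label{consist}
In case (b), fix $k$ and put $G=S_kg$. Then
$$\limsup_{n\to\infty}\,\sup_t\Big\|K_t-\int_0^t\big(F_r+\tfrac14(|G|^2)'(X_r)
\big)dr-\int_0^tG(X_r)\cdot d\beta_r\Big\|_2\leq C2^{-2\kappa k}.$$
\end{proposition}

\noindent{\bf Proof}.
The symbols $O(\cdot)$ refer to the $L^2$ norm, with constants that may depend
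on $k$. Put $\vartheta_r^2=h+E\int_{|u-r|\leq3h}|Z_u|^2du$. By (\ref{mild})
and (\ref{R1}), $\int_0^1\vartheta_r^2dr\leq Ch$, and
\begin{equation}\label{time}
\|X_u-X_r\|_2+\|\hat X_u-X_r\|_2\leq C\vartheta_r,\qquad|u-r|\leq2h.
\end{equation}
The increment of $N$ over $[ih,(i+1)h]$ is
$\bar g_i\cdot(\beta_{ih}-\beta_{(i-1)h})$. Here $\bar g_i$, the average of
$g(\hat X_u)$ over that step, is $\B_{(i-1)h}$-measurable. The It\^o isometry
and (\ref{time}) give
$N_t=\int_0^tg(X_r)\cdot d\beta_r+O(h^{\alpha/2})$.

By (\ref{blocks}), the terms $D^j$ with $k<j<J$ and the term $D^*$ contribute
at most $C2^{-2\kappa k}+Ch^{2\kappa}$ to $\|K_t\|_2$. For the remaining ones
put $a_r=\int_{r^-}^rP_rg(\hat X_u)du$. Taylor's formula and
$|X_u-\hat X_u|\leq Ch(1+|v_u|)$ give
$$\sum_{j\leq k}D^j_r=(G'(\hat X_r)\cdot v_r)(a_r\cdot v_r)+O(h^{\alpha/2}).$$
The product on the right is bounded in $L^2$. Its conditional mean given
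$\B_{r^--h}$ is $h^{-1}G'(\hat X_r)\cdot a_r$. The centered products belonging
to different steps are orthogonal, so their time integral is $O(h^{1/2})$. By
(\ref{time}) and $P_rg(X_r)=g(X_r)$,
$$h^{-1}G'(\hat X_r)\cdot a_r=\frac{r-r^-}{h}\,(G'\cdot g)(X_r)
+O(\vartheta_r^\alpha).$$
The factor $(r-r^-)/h$ has mean $\frac12$ on each step. Using (\ref{time})
once more, we find that the integral of the right side over $[0,t]$ is
$\frac12\int_0^t(G'\cdot g)(X_r)dr+O(h^{\alpha/2})$. It remains to note that
$\|g-G\|_\infty\leq C2^{-\alpha k}$ and
$\|G'\cdot(g-G)\|_\infty\leq C2^{(1-2\alpha)k}$.
\hfill$\Box$

\medskip
We measure the distance between two solutions by
$${\cal D}(Y,Y')=\sup_{0\leq t\leq1}E|Y_t-Y'_t|^2+E\int_0^1|Z_s-Z'_s|^2ds,$$
and use the same notation after time reversal.

\begin{theorem}\label{main}
Assume (H.1)--(H.3), and let $\xi\in L^2(\F^W_1)$.
\begin{itemize}
\item[(i)] Equation (\ref{bdsde}) has a unique solution $(Y,Z)$. With respect
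to ${\cal D}$, it depends continuously on the data
$(f,g,b)\in L^\infty\times C^\alpha\times C^{\alpha-1}$ satisfying
(H.1)--(H.3).
\item[(ii)] If $b=\frac14(|g|^2)'$, then for every choice of solutions
$(Y^n,Z^n)$ of (\ref{wz}),
$$\lim_{n\to\infty}\Big\{\sup_{0\leq t\leq1}E|Y^n_t-Y_t|^2
+E\int_0^1|Z^n_s-Z_s|^2ds\Big\}=0.$$
\end{itemize}
\end{theorem}

\noindent{\bf Proof}.
We use the following classical facts about BDSDEs with terminal value in $L^2$
and bounded adapted coefficients. Suppose that the drift is Lipschitz in
$(y,z)$, and that the noise coefficient is Lipschitz in $y$ and independent of
$z$. Then there is a unique solution, and It\^o's formula holds for the square
of a difference of two solutions \cite{PP}. If two such equations have the
same noise coefficient, and their terminal values and drifts are ordered, then
their solutions are ordered in the same way \cite{SGL}.

Call data $(f,g,b)$ satisfying (H.1)--(H.3) {\it smooth} if $f$ is Lipschitz
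and $g,b$ have compact spectrum. The core of the proof is a stability estimate
for smooth data which does not involve their Lipschitz constants. We split it
into two lemmas.

In both lemmas $(f,g,b)$ are smooth data, and $(X^0,Z^0)$ is the corresponding
solution. We are also given an adapted pair $(X,Z)$ with the same terminal
value $\xi$ and with forcing $K$. We assume that $X$ is regular below some $J$
such that $b_j=0$ for $j\geq J$. Constants may depend on the constants in
(\ref{R1}) and (\ref{R2}) for $X$, and on the modulus of continuity of $f$.
Define the {\it defect} of $X$ by
$$R_t=K_t-\int_0^t\big(f(X_r,Z_r)+b(X_r)\big)dr-\int_0^tg(X_r)\cdot d\beta_r,$$
and let $\Delta>0$ be an upper bound for $\sup_t\|R_t\|_2$. By (\ref{R1}) and
(\ref{occ}),
\begin{equation}\label{Rbound}
\|R_t-R_s\|_2^2\leq C\min(t-s,\Delta^2).
\end{equation}

Fix $\varepsilon\in(0,1)$ and let $\chi(x)=\max(-1,\min(x,1))$. Let
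$(\bar X,\bar Z)$ solve the equation with data $(f,g,b)$ and the additional
drift
$$U_r=c_0\varepsilon\,\chi\big((X_r-\bar X_r)/\Delta\big).$$
This is a Lipschitz BDSDE. By Proposition \ref{apriori}(a), $\bar X$ and $X^0$
are regular below $\infty$. Write $w=X-\bar X$,
$\delta f=f(X,Z)-f(\bar X,\bar Z)$, and $\delta\varphi=\varphi(X)-\varphi(\bar X)$
for functions $\varphi$ of one variable. Then $w_0=0$, and the forcing of $w$
is
\begin{equation}\label{wforce}
\int_0^t(\delta f-U+\delta b)dr+\int_0^t\delta g\cdot d\beta_r+R_t.
\end{equation}

\begin{lemma}\label{twopoint}
For all $j\geq1$ and $t\leq1$,
$$\int_0^t\big|E[w_r\,\delta b_j(r)]\big|\,dr\leq C2^{-2\kappa j}
\Big(\int_0^tE|w_r|dr+\min(1,\Delta^2/\tau_j)\Big).$$
\end{lemma}

\noindent{\bf Proof}.
We may assume $j<J$. Put $\mu=2^j$, $\tau=\tau_j$, and
$$s=(r-\tau)^+,\qquad y=P_rw_s,\qquad e=w_r-y.$$
We first estimate $e$. We have $|\delta g|^2\leq C|w|$. For $i\geq1$,
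$$|\delta b_i|^2\leq C2^{2i(1-\alpha)}\min(1,2^i|w|)^2
\leq C2^{i(3-2\alpha)}|w|,$$
and (\ref{R2}) gives $|E_{u-\tau_i}\delta b_i(u)|\leq C2^{-2\kappa i}$. Apply
(\ref{band}) to $\delta b_i$ with $\ell=\tau_i$, and note that
$\tau_i2^{i(3-2\alpha)}=2^{-6\kappa i}$. Summing over $i$, we see that
$\int_s^r\delta b\,du$ is a sum of two terms. One is bounded by $C\tau$, and
the other has second moment at most $C\int_s^rE|w_u|du$. By (\ref{mild}),
(\ref{wforce}) and (\ref{Rbound}), it follows that $e=e'+e''$ with
$$|e'|\leq C\tau,\qquad
E|e''|^2\leq C\int_s^rE|w_u|du+C\min(\tau,\Delta^2).$$
From $e^2=ee'+ee''$ we get $e^2\leq C\tau|e|+|e''|^2$. Also
$E|e|\leq E|w_r|+E|w_s|$. Integrating in $r$ and using $w_0=0$, we obtain
\begin{equation}\label{ebound}
\int_0^tEe^2\,dr\leq C\tau\Big(\int_0^tE|w_r|dr+\min(1,\Delta^2/\tau)\Big).
\end{equation}

The variable $y$ is $\B_s$-measurable, and it vanishes if $r\leq\tau$. We
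replace $w_r\,\delta b_j(r)$ by
$$\begin{cases}
y\,\big(b_j(X_r)-b_j(X_r-y)\big)&\mbox{if }|y|\leq1/\mu,\\
y\,\big(b_j(X_r)-b_j(\bar X_r)\big)&\mbox{if }|y|>1/\mu.
\end{cases}$$
By (\ref{R2}) for $X$ and $\bar X$, the $E_s$-expectation of this expression
is at most $C\mu^{-2\kappa}|y|$ in absolute value. Since
$\bar X_r=X_r-y-e$, the error of the replacement is at most
$C\mu^{2-\alpha}(|y||e|+e^2)$ in the first case. It is at most
$C\mu^{1-\alpha}|e|$ in the second. Now
$$\min(|y|,\mu^{-1})\,|e|\leq\mu^{-1/2}|y|^{1/2}|e|
\leq\mu^{-3/2}|y|+\mu^{1/2}e^2,$$
so that
$$\big|E[w_r\,\delta b_j(r)]\big|
\leq C\mu^{-2\kappa}E|w_s|+C\mu^{5/2-\alpha}Ee^2.$$
As $\mu^{5/2-\alpha}\tau=\mu^{-2\kappa}$, the lemma follows from
(\ref{ebound}).
\hfill$\Box$

\begin{lemma}\label{stab}
We have ${\cal D}(X,X^0)\leq\omega(\Delta)$, where $\omega$ is nondecreasing
and $\omega(0+)=0$. The function $\omega$ depends only on $L$, $\alpha$, $m$,
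the modulus of continuity of $f$, and the constants in (\ref{R1}) and
(\ref{R2}) for $X$.
\end{lemma}

\noindent{\bf Proof}.
Below, $o(1)$ denotes quantities tending to zero with $\Delta$, at a rate that
depends only on these parameters.

\medskip\noindent{\it Step 1: $\bar X$ is close to $X^0$.}
Let $X^\pm$ solve the equation with data $(f,g,b\pm\varepsilon g^1)$. Since
$|U|\leq\varepsilon g^1$, the comparison theorem places both $\bar X$ and
$X^0$ between $X^-$ and $X^+$. By uniqueness, $X^\pm$ is obtained from $X^0$
by replacing $\beta^1_r$ with $\beta^1_r\pm\varepsilon r$ on $[0,1]$. The
Cameron--Martin formula and $\|X^0_t\|_2\leq C$ give
\begin{equation}\label{CM}
E|\bar X_t-X^0_t|\leq E(X^+_t-X^-_t)
=e^{-\varepsilon^2/2}E\big[X^0_t(e^{\varepsilon\beta^1_1}
-e^{-\varepsilon\beta^1_1})\big]\leq C\varepsilon.
\end{equation}

\noindent{\it Step 2: $\bar X$ is close to $X$.}
Let $(\tilde X,\tilde Z)$ solve the BDSDE whose coefficients are the given
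processes $f(X,Z)+b(X)$ and $g(X)$. Its forcing is $K-R$. Thus
$X_t-\tilde X_t=\rho_t:=P_tR_t$ and $E\int_0^1|Z-\tilde Z|^2dr\leq\Delta^2$.
It\^o's formula for $\tilde X-\bar X=w-\rho$ gives
\begin{equation}\label{energy}
\begin{split}
E(w_t-\rho_t)^2&+E\int_0^t|\tilde Z-\bar Z|^2dr\\
&=E\int_0^t\Big(2(w-\rho)(\delta f-U+\delta b)+|\delta g|^2\Big)dr.
\end{split}
\end{equation}
Consider first the terms containing $\rho$ on the right. The processes
$\delta f$, $U$ and $\delta b_0$ are bounded, so they contribute $o(1)$. For
$j\geq1$ and $s=(r-\tau_j)^+$, write $\rho_r=P_r\rho_s+P_r(R_r-R_s)$. The
first summand is $\B_s$-measurable and vanishes if $s=0$. By (\ref{R2}) and
(\ref{Rbound}),
$$\big|E[\rho_r\,\delta b_j(r)]\big|\leq C2^{-2\kappa j}\Delta
+C2^{j(1-\alpha)}\min(\tau_j^{1/2},\Delta).$$
The sum over $j$ is $o(1)$, because $\sum_j2^{j(1-\alpha)}\tau_j^{1/2}<\infty$.

Now let $\theta>0$. By (H.1),
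$|\delta f|\leq\theta+C_\theta(|w|+|Z-\bar Z|)$. Using also $1<2\alpha<2$, we
get
\begin{align*}
2w\,\delta f&\leq2\theta|w|+C_\theta w^2+|\tilde Z-\bar Z|^2+|Z-\tilde Z|^2,\\
|\delta g|^2&\leq C|w|^{2\alpha}\leq\theta|w|+C_\theta w^2,\\
-2wU&\leq-2c_0\varepsilon|w|+2c_0\Delta.
\end{align*}
For $j\leq j_0$ we use $|w\,\delta b_j|\leq C2^{j(2-\alpha)}w^2$, and for
$j>j_0$ we use Lemma \ref{twopoint}. Then (\ref{energy}) yields
$$E(w_t-\rho_t)^2\leq\big(3\theta+C2^{-2\kappa j_0}-2c_0\varepsilon\big)
\int_0^tE|w_r|dr+C_{\theta,j_0}\int_0^tEw_r^2dr+o(1).$$
Choose $\theta$ and $j_0$, depending on $\varepsilon$, so that the first
coefficient is negative. Gronwall's inequality gives
$\sup_tEw_t^2\leq C_\varepsilon\,o(1)$. Combining this with (\ref{CM}), and
letting first $\Delta$ and then $\varepsilon$ tend to zero, we obtain
\begin{equation}\label{L1}
\zeta:=\sup_tE|X_t-X^0_t|=o(1).
\end{equation}

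\noindent{\it Step 3: the distance ${\cal D}$.}
The forcing of $X-X^0$ is $\int_0^tH_rdr+K'_t$, where $H=f(X,Z)-f(X^0,Z^0)$ is
bounded and
$$K'_t=R_t+\int_0^t(b(X)-b(X^0))dr+\int_0^t(g(X)-g(X^0))\cdot d\beta_r.$$
By (\ref{occ}) and the bound on $|\delta b_i|^2$ in the preceding proof,
applied to the pair $X,X^0$,
$$\sup_t\|K'_t\|_2\leq\Delta
+C\sum_{j\geq0}\min(2^{-2\kappa j},2^j\zeta^{1/2})+C\zeta^{1/2}=o(1).$$
The process $V_t=X_t-X^0_t-P_tK'_t=P_t\int_0^tH_rdr$ is bounded, and
$\sup_tE|V_t|=o(1)$. Hence $\sup_t\|X_t-X^0_t\|_2=o(1)$. Let $Z'$ be the
integrand representing $K'_1-P_1K'_1$ as an integral against $W$, so that
$E\int_0^1|Z'|^2dr\leq\|K'_1\|_2^2$. Then $(V,Z-Z^0-Z')$ solves the backward
equation with drift $H$, terminal value zero and no $dB$ term. It\^o's formula
gives $E\int_0^1|Z-Z^0-Z'|^2dr\leq2E\int_0^1|VH|dr=o(1)$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}} (continued).
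We return to general data. After lowering $\alpha$ slightly, we may assume
that $S_kg\to g$ in $C^\alpha$ and $S_kb\to b$ in $C^{\alpha-1}$. Let
$(f^{(k)},g^{(k)},b^{(k)})$ be any smooth data converging to $(f,g,b)$ in
$L^\infty\times C^\alpha\times C^{\alpha-1}$, with solutions $X^{(k)}$. For
large $k$ they satisfy our assumptions with common constants, and the
$f^{(k)}$ have a common modulus of continuity.

By Proposition \ref{apriori}(a), the $X^{(k)}$ are regular below $\infty$,
uniformly in $k$. By (\ref{occ}), the defect of $X^{(k)}$ for the data of
index $l$ is at most
\begin{equation}\label{defect}
C\big(\|f^{(k)}-f^{(l)}\|_\infty+\|g^{(k)}-g^{(l)}\|_\infty
+\|b^{(k)}-b^{(l)}\|_{C^{\alpha-1}}\big).
\end{equation}
So Lemma \ref{stab} shows that $(X^{(k)},Z^{(k)})$ converges for ${\cal D}$ to
an adapted pair $(X,Z)$. Again by (\ref{occ}),
$$\Big\|\int_0^t(b^{(k)}-S_lb)(X^{(k)}_r)dr\Big\|_2
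\leq C\|b^{(k)}-S_lb\|_{C^{\alpha-1}}.$$
Let $k\to\infty$ and then $l\to\infty$. We find that
$\int_0^tb^{(k)}(X^{(k)}_r)dr$ and $\int_0^tS_lb(X_r)dr$ converge in $L^2$ to
the same limit. By the last assertion of Proposition \ref{apriori}, the limit
satisfies (\ref{class}), with a constant depending only on $L$, $\alpha$ and
$m$. In particular it has a continuous version. The other terms of the
equation converge in $L^2$, so we have a solution of (\ref{bdsde}).

Conversely, any solution of (\ref{bdsde}) is regular below $\infty$ by
Proposition \ref{apriori}(c). By (\ref{occ}) and Fatou's lemma, its defect for
the data of index $l$ is bounded by (\ref{defect}), with $(f,g,b)$ in place of
the data of index $k$. Lemma \ref{stab} shows that it is the limit of
$X^{(l)}$. This proves uniqueness. The same bound holds uniformly for the
solutions attached to a convergent sequence of data. Comparing each of them
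with $X^{(l)}$ proves continuous dependence, and completes (i).

For (ii), take $g^{(k)}=S_kg$ and $b^{(k)}=\frac14(|S_kg|^2)'$. Since
$C^\alpha$ is an algebra, $b^{(k)}\to b$ in $C^{\alpha-1}$. Fix $k$. For large
$n$, Proposition \ref{apriori}(b) shows that $X^n$ is regular below an index
$J$ such that $b^{(k)}_j=0$ for $j\geq J$, with constants independent of $n$
and $k$. Proposition \ref{consist} and Lemma \ref{stab} give
$$\limsup_{n\to\infty}{\cal D}(X^n,X^{(k)})
\leq\omega\big(C2^{-2\kappa k}+\|f-f^{(k)}\|_\infty\big).$$
Letting $k\to\infty$ completes the proof.
\hfill$\Box$

\medskip
We now show that the exponent $\frac12$ is sharp. From here on, time runs in
its original direction.

\begin{theorem}\label{sharp}
Let $m=1$ and $f=0$. There exist a function $g$ with $\frac12\leq g\leq2$
which belongs to $C^s$ for every $s<\frac12$, a terminal value $\xi$ with
moments of all orders, and integers $n_k\to\infty$ such that, for every choice
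of solutions of (\ref{wz}),
$$Y^{n_k}_0\to+\infty\quad\mbox{in probability.}$$
\end{theorem}

\noindent{\bf Proof}.
Let ${\cal G}$ be the set of smooth functions $g$ with bounded derivatives of
all orders and $\frac12<\inf g\leq\sup g<2$. For $g\in{\cal G}$, let
$Y[g,\xi]$ solve (\ref{bdsde}) with $f=0$ and $b=\frac12gg'$. The following
lemma shows that an arbitrarily small change of the data can produce an
arbitrarily large drift.

\begin{lemma}\label{perturb}
Let $g\in{\cal G}$, let $\xi$ be bounded, and let $0<s<\frac12$,
$1\leq p<\infty$ and $\varepsilon>0$. There are $\tilde g\in{\cal G}$ and a
bounded $\tilde\xi$ such that
$$\|\tilde g-g\|_{C^s}+\|\tilde\xi-\xi\|_p<\varepsilon,\qquad
P\big(Y_0[\tilde g,\tilde\xi]>1/\varepsilon\big)>1-\varepsilon.$$
\end{lemma}

\noindent{\bf Proof}.
Fix $0<\nu<\frac12-s$. For large $\lambda$ put
$$a=\lambda^{-\frac12+\nu},\qquad N=\lfloor\lambda^{2-\nu}\rfloor,\qquad
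t_i=\frac i{N+1},\qquad\psi(x)=x+\frac a\lambda\sin\lambda x.$$
Let $\Phi_0'=g(\Phi_0)$ with $\Phi_0(0)=0$, and define $\Phi=\Phi_0\circ\psi$
and
$$\tilde g(y)=\Phi'(\Phi^{-1}(y))=g(y)\big(1+a\cos(\lambda\Phi^{-1}(y))\big).$$
Constants in this proof may depend on $g$. We have
$\|\tilde g-g\|_{C^s}\leq Ca\lambda^s\to0$, and $\tilde g\in{\cal G}$ for
large $\lambda$. The flow of $\tilde g$ maps $\Phi(x)$ to $\Phi(x+u)$ in time
$u$.

Let $0<\theta<t_1$. For $1\leq i\leq N$ let $\zeta_i$ be a function of
$W_{t_i+\theta}-W_{t_i}$ with
$$P\Big(\zeta_i=-\frac\pi{2\lambda}\Big)=\frac34,\qquad
P\Big(\zeta_i=\frac{3\pi}{2\lambda}\Big)=\frac14,$$
and put $\Sigma_i=\zeta_1+\dots+\zeta_i$. The essential point is that
$E\zeta_i=0$, although $\lambda\zeta_i\equiv-\pi/2$ modulo $2\pi$. Let
$\xi^*=\Phi(\Sigma_N)$. Since $N\leq\lambda^2$, Hoeffding's inequality bounds
$\|\xi^*\|_p$ uniformly in $\lambda$ and $\theta$.

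We compute $Y^*=Y[\tilde g,\xi^*]$ as $\theta\to0$, with $\lambda$ fixed.
Outside the intervals $[t_i,t_i+\theta]$, the integrand $Z^*$ vanishes, and
$Y^*$ follows the flow of $\tilde g$ driven backward by $B$. Across such an
interval, $Y^*_{t_i}$ is the average of $Y^*_{t_i+\theta}$ over $\zeta_i$, up
to an error $O(\sqrt\theta)$ in $L^2$. The flow maps are $4$-Lipschitz. Hence
$Y^*_\theta$ does not depend on $W$, and it converges in $L^2$ to the value
$y_0$ of the following recursion. Start from $\Phi(\Sigma_N)$ at time $1$.
Going down from $i=N$, run the flow for the time $B_{t_{i+1}}-B_{t_i}$ and
then, if $i\geq1$, average over $\zeta_i$. Both operations preserve order.

We bound this recursion from below. Suppose that just before averaging over
$\zeta_i$ its value is at least $\Phi(\Sigma_i+U_i)$, where $U_i$ depends only
on $B$. This holds for $i=N$ with $U_N=B_1-B_{t_N}$. Put
$\vartheta_i=\lambda U_i-(i-1)\pi/2$. Then
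$$\psi(\Sigma_i+U_i)=z+\zeta_i,\qquad
z=\Sigma_{i-1}+U_i-\frac a\lambda\cos\vartheta_i.$$
The average of $\Phi_0(z+\zeta_i)$ over $\zeta_i$ is at least
$\Phi_0(z)-C\lambda^{-2}$. Moreover
$\psi^{-1}(z)=\Sigma_{i-1}+U_i+\lambda^{-1}\phi(\vartheta_i)$, where the
$2\pi$-periodic function $\phi$ is defined by
$\phi+a\sin(\vartheta+\phi)=-a\cos\vartheta$. Expanding in $a$ gives
\begin{equation}\label{phi}
\phi(\vartheta)=-a(\cos\vartheta+\sin\vartheta)
+a^2\cos\vartheta\,(\cos\vartheta+\sin\vartheta)+O(a^3).
\end{equation}
Since $\Phi^{-1}$ is Lipschitz, the lower bound propagates with
$$U_{i-1}=U_i+\lambda^{-1}\phi(\vartheta_i)-C\lambda^{-2}
+B_{t_i}-B_{t_{i-1}}.$$
At the end we obtain $y_0\geq\Phi(U_0)$, where
$$U_0=B_1+\lambda^{-1}\sum_{i=1}^N\phi(\vartheta_i)-CN\lambda^{-2}.$$
The variable $\vartheta_i$ is $\F^B_{t_i,2}$-measurable. Given
$\F^B_{t_{i+1},2}$, it is Gaussian with variance
$\lambda^2/(N+1)\geq\lambda^\nu/2$. By (\ref{phi}),
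$$E\big[\phi(\vartheta_i)\,\big|\,\F^B_{t_{i+1},2}\big]
=\tfrac12a^2+O(a^3)+O(ae^{-\lambda^\nu/4}).$$
The centered terms are orthogonal and contribute a variance of at most
$CNa^2\lambda^{-2}\to0$. Therefore
$$U_0=B_1+\tfrac12\lambda^\nu(1+o(1))\quad\mbox{in probability},$$
and $y_0\to+\infty$ in probability as $\lambda\to\infty$.

To finish, take $\Lambda\in\F^W_\theta$ with $P(\Lambda)=\pi_0$, and set
$\tilde\xi=1_\Lambda\xi^*+1_{\Lambda^c}\xi$. Since $\xi^*$ is independent of
$\Lambda$, we can fix $\pi_0>0$, independently of $\lambda$ and $\theta$, so
that $\|\tilde\xi-\xi\|_p<\varepsilon/2$. On $[\theta,1]$, the solution
$Y[\tilde g,\tilde\xi]$ equals $Y^*$ on $\Lambda$ and $Y[\tilde g,\xi]$ on
$\Lambda^c$. Comparison with the flow started from $-\|\xi\|_\infty$ gives
$Y_\theta[\tilde g,\xi]\geq-\|\xi\|_\infty-2|B_1-B_\theta|$. Averaging over
$W$, we get
$$Y_0[\tilde g,\tilde\xi]\geq\pi_0Y^*_\theta-\|\xi\|_\infty
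-2|B_1-B_\theta|+O(\sqrt\theta),$$
with the last term in $L^2$. The lemma follows by choosing $\lambda$ large and
then $\theta$ small.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{sharp}} (continued).
Start from $g^{(0)}=1$ and $\xi^{(0)}=0$. At stage $k\geq1$, apply Lemma
\ref{perturb} with $s=\frac12-\frac1{4k}$, $p=k$ and a tolerance
$\varepsilon_k\leq2^{-k}/(k+2)$, to obtain $(g^{(k)},\xi^{(k)})$. Let
$Y^{n,k}$ solve (\ref{wz}) with these data. By Theorem \ref{main}(ii), we can
choose $n_k>n_{k-1}$ with $P(Y^{n_k,k}_0>k+1)>1-2^{-k}$.

Let $Y^n$ be any solution of (\ref{wz}) with other data $(g,\xi)$, and put
$V_n=\int_0^1|\dot B^n_s|ds$. Conditioning on $B$ and applying Gronwall's
inequality, we get
$$|Y^n_0-Y^{n,k}_0|\leq\exp\big(\|(g^{(k)})'\|_\infty V_n\big)
\big(\|\xi-\xi^{(k)}\|_1+V_n\|g-g^{(k)}\|_\infty\big).$$
So there is $\eta_k>0$ such that $P(|Y^{n_k}_0-Y^{n_k,k}_0|>1)<2^{-k}$
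whenever $\|\xi-\xi^{(k)}\|_1+\|g-g^{(k)}\|_\infty\leq\eta_k$. Choose the
later tolerances so small that all these inequalities hold for the limits
$g=\lim g^{(k)}$ and $\xi=\lim\xi^{(k)}$. These limits exist in $C^s$ for
every $s<\frac12$ and in $L^p$ for every $p<\infty$, respectively, and
$\frac12\leq g\leq2$. Then $P(Y^{n_k}_0>k)>1-2^{1-k}$ for every $k$, which
proves the theorem.
\hfill$\Box$

\end{document}
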